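\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ud}{\overline{\mathrm{d}}}
\newcommand{\ld}{\underline{\mathrm{d}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title[A short proof of the density thresholds for $B+B$]{A short proof of the density thresholds for infinite sumsets $B+B$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kousek and Radi\'c proved that a set $A\subset\N$ of upper density above $2/3$, or of lower density above $1/2$, contains $B+B+t$ for some infinite $B\subset \N$ and some $t\in\{0,1\}$, and that one can take $t=0$ above the thresholds $5/6$ and $3/4$. We give a short, self-contained proof. The Kronecker factor and the continuous ergodic decomposition behind the original argument are replaced by Fatou's lemma and one inequality about countable unions of rectangles, which follows from the mean ergodic theorem. The same argument proves Erd\H{o}s's $B+B+t$ conjecture.
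\end{abstract}

\maketitle

\section{Introduction}

Kra, Moreira, Richter and Robertson settled a conjecture of Erd\H{o}s by proving the following theorem.

\begin{theorem}[{\cite[Theorem 1.2]{KMRR-BBt}}]\label{thm:KMRR}
If $A\subset\N$ has positive upper Banach density, then $A$ contains $\{b+b'+t\colon b,b'\in B,\ b\neq b'\}$ for some infinite $B\subset A$ and some $t\in\N$.
\end{theorem}

Positive density no longer suffices if $b=b'$ is allowed, that is, if one asks for a shift of the full sumset $B+B=\{b+b'\colon b,b'\in B\}$. In response to \cite[Conjecture 3.7]{KMRR-problems}, Kousek and Radi\'c \cite{KR} determined how much density is needed. For $A\subset \N$ write
\[
\delta_N(A)=\frac{|A\cap[1,N]|}{N},\qquad
\ud(A)=\limsup_{N\to\infty}\delta_N(A),\qquad
\ld(A)=\liminf_{N\to\infty}\delta_N(A).
\]
Their main results, for which this paper gives a simpler proof, are the next two theorems.

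\begin{theorem}[{\cite[Theorem 1.2]{KR}}]\label{thm:BB}
A set $A\subset\N$ contains $B+B$ for some infinite $B\subset\N$ under either of the following conditions:
\begin{enumerate}
\item $\ud(A)>5/6$;
\item $\ld(A)>3/4$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3]{KR}}]\label{thm:BBt}
A set $A\subset\N$ contains $B+B+t$ for some infinite $B\subset\N$ and some $t\in\{0,1\}$ under either of the following conditions:
\begin{enumerate}
\item $\ud(A)>2/3$;
\item $\ld(A)>1/2$.
\end{enumerate}
\end{theorem}

All four assertions follow by counting from one statement. It is implicit in \cite{KR} and is a special case of \cite[Theorem 1.1]{Kousek-sharp}.

\begin{theorem}\label{thm:scales}
If $A\subset\N$ satisfies $\limsup_{N\to\infty}\bigl(\delta_N(A)+\delta_{2N}(A)\bigr)>1$, then $B+B+t\subset A$ for some infinite $B\subset\N$ and some $t\in\{0,1\}$.
\end{theorem}

The proof in \cite{KR} rests on the machinery of \cite{KMRR-sumsets,KMRR-BBt}. One passes to an extension with a continuous map to its Kronecker factor, disintegrates the measure over that factor, builds a continuous ergodic decomposition of the product system, and studies generic points and supports of its components with the help of an auxiliary measure. The extensions to abelian groups \cite{CKMR,Kousek-sharp} follow the same scheme. The density finite sums theorem \cite{KMRR-finite} gives another route to restricted sumsets, through the structure theory of ergodic systems. Its ideas led to the short proof in \cite{KMRR-short} that sets of positive density contain $B+C$ with $B$ and $C$ infinite. That proof still uses a model with continuous eigenfunctions and the splitting of a function into compact and weak mixing parts, and it does not reach Theorems \ref{thm:KMRR}--\ref{thm:BBt}. There is also a recent model-theoretic approach to restricted sumsets, based on coheir independence \cite{MPP}, whose proofs we have not been able to consult.

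Our proof needs no factors, extensions, eigenfunctions or generic points. After the usual passage to an ergodic system $(X,\mu,T)$, in which $A$ is the set of times when a point $a$ visits a set $E$, the task is to find a point $x$ and times $n_k$ with $T^{n_k}a\to x$ and $T^{n_k+t}x\in E$. We separate the two roles of $x$ and consider all pairs $(x,y)$ for which some sequence satisfies $T^{n_k}a\to x$ and $T^{n_k}y\in E$. By Fatou's lemma these pairs have measure at least $\mu(E)$. The remaining pairs form a countable union of rectangles that is invariant under $T\times T^{-1}$, and we show that such a set cannot occupy more of the lines $y=x$ and $y=Tx$, on average, than it does of the whole square. This inequality, Proposition \ref{prop:diagonal}, and its application here are the contribution of the paper.

Several ingredients are borrowed. The dynamical encoding of sumsets in Lemma \ref{lem:extract} comes from \cite{KMRR-BBt}. Recording $A$ at two speeds, and the final comparison of measures, come from \cite{KR}. That the shifted and unshifted problems reduce to each other is known \cite{KR,CKMR}. Fatou's lemma is used as in Bergelson's intersectivity lemma \cite{Bergelson}, which was applied to sumsets in \cite{DGJLLM}. The distance between sections in Section \ref{sec:proof} is the classical device for obtaining an isometric factor from an invariant subset of a product system, and it is also the neighborhood distance of graph limit theory \cite{LS}. So the Kronecker factor remains in the background, although we never construct it. Countable unions of rectangles, and restriction to null sets such as the diagonal, are studied in \cite{VZP}. No result of these papers is assumed.

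Section \ref{sec:statement} reduces Theorems \ref{thm:BB}--\ref{thm:scales} to a dynamical statement, and Section \ref{sec:proof} proves it. The last two sections are supplements: they recall why the thresholds are sharp and deduce Theorem \ref{thm:KMRR}.

\section{The dynamical statement and its consequences}\label{sec:statement}

Throughout, $T$ is a homeomorphism of a compact metric space $X$. We call $(X,\mu,T)$ an \emph{ergodic system} if $\mu$ is a $T$-invariant Borel probability measure for which every invariant Borel function is almost everywhere constant. Besides basic measure theory, we use two textbook facts (see \cite{EW}).
\begin{itemize}
\item \emph{The mean ergodic theorem.} In an ergodic system, for every Borel set $F$, the averages $\frac1J\sum_{j=0}^{J-1}\one_F\circ T^j$ converge to $\mu(F)$ in $L^1(\mu)$.
\item \emph{The ergodic decomposition.} Every $T$-invariant Borel probability measure on $X$ is an integral of ergodic ones.
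\end{itemize}

For $a\in X$, let $\omega(a)=\bigcap_{m\in\N}\overline{\{T^na\colon n\geq m\}}$ be the set of subsequential limits of $(T^na)_{n\in\N}$. Given also a set $E\subset X$ and an integer $t\geq0$, let $G_t$ be the set of $x\in X$ for which there are $n_1<n_2<\cdots$ in $\N$ with
\begin{equation}\label{eq:G}
T^{n_k}a\to x\qquad\text{and}\qquad T^{n_k+t}x\in E\quad\text{for all }k.
\end{equation}

\begin{theorem}\label{thm:dyn}
Let $(X,\mu,T)$ be an ergodic system, let $a\in X$ satisfy $\mu(\omega(a))=1$, and let $E\subset X$ be Borel. Then the sets $G_t$ are Borel and
\[
\mu(G_0)+\mu(G_1)\geq 2\mu(E).
\]
\end{theorem}

Two standard lemmas connect this with sets of integers. The first is a form of \cite[Theorem 2.2]{KMRR-BBt}, and the second is a form of Furstenberg's correspondence principle \cite{Furstenberg}.

\begin{lemma}\label{lem:extract}
Suppose that $E,U\subset X$ are open and that $U\cap G_t\neq\emptyset$. Then there is an infinite $B\subset\N$ such that $T^ba\in U$ for all $b\in B$ and $T^{b+b'+t}a\in E$ for all distinct $b,b'\in B$.
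\end{lemma}

\begin{proof}
Take $x\in U\cap G_t$ and $(n_k)$ as in \eqref{eq:G}. We choose $b_1<b_2<\cdots$ among the $n_k$. Once $b_i$ has been chosen for all $i<j$, the set $U\cap\bigcap_{i<j}T^{-(b_i+t)}E$ is an open neighborhood of $x$, so it contains $T^{n_k}a$ for all large $k$. Let $b_j$ be such an $n_k$, larger than the earlier choices. Then $B=\{b_j\colon j\in\N\}$ is as required.
\end{proof}

\begin{lemma}\label{lem:measure}
Let $a\in X$, let $g\colon X\to\mathbb{R}$ be continuous, and let $I_N\subset\N$ be intervals with $|I_N|\to\infty$. Then there is an ergodic system $(X,\mu,T)$ with $\mu(\omega(a))=1$ and
\[
\int g\,d\mu\geq\limsup_{N\to\infty}\frac1{|I_N|}\sum_{n\in I_N}g(T^na).
\]
\end{lemma}

\begin{proof}
Let $\mu'$ be a weak* limit of the uniform averages of the point masses at $T^na$, $n\in I_N$, taken along a subsequence that attains the upper limit. Then $\mu'$ is invariant and $\int g\,d\mu'$ equals that upper limit. Each closed set $\overline{\{T^na\colon n\geq m\}}$ has full $\mu'$-measure, and hence so does $\omega(a)$. Almost every ergodic component $\mu$ of $\mu'$ therefore has $\mu(\omega(a))=1$, and a positive proportion of them have $\int g\,d\mu\geq\int g\,d\mu'$.
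\end{proof}

\begin{proof}[Proof that Theorem \ref{thm:dyn} implies Theorem \ref{thm:scales}]
Let $T$ be the left shift on $X=(\{0,1\}^3)^{\Z}$, and define $a\in X$ by
\[
a(n)=\bigl(\one_A(n),\,\one_A(2n),\,\one_A(2n+1)\bigr),\qquad n\in\Z.
\]
Let $E$, $U_0$ and $U_1$ be the clopen sets of those $x\in X$ for which, respectively, the first, second and third entry of $x(0)$ is $1$. Thus
\[
T^na\in E\iff n\in A,\qquad\qquad T^na\in U_t\iff 2n+t\in A.
\]
The continuous function $g=2\cdot\one_E+\one_{U_0}+\one_{U_1}$ satisfies
\[
\frac1N\sum_{n=1}^Ng(T^na)=2\bigl(\delta_N(A)+\delta_{2N}(A)\bigr)+O(1/N).
\]
By Lemma \ref{lem:measure} there is an ergodic $\mu$ with $\mu(\omega(a))=1$ and $\int g\,d\mu>2$. Theorem \ref{thm:dyn} gives
\[
\sum_{t\in\{0,1\}}\bigl(\mu(G_t)+\mu(U_t)\bigr)\geq 2\mu(E)+\mu(U_0)+\mu(U_1)>2,
\]
so $G_t$ meets $U_t$ for some $t\in\{0,1\}$. Lemma \ref{lem:extract} now provides an infinite $B\subset \N$ with $2b+t\in A$ for all $b\in B$ and $b+b'+t\in A$ for all distinct $b,b'\in B$. That is, $B+B+t\subset A$.
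\end{proof}

\begin{proof}[Proof that Theorem \ref{thm:scales} implies Theorems \ref{thm:BB} and \ref{thm:BBt}]
Since $\delta_{N+1}(A)-\delta_N(A)\to0$, upper and lower densities can be computed along even $N$. Also $\delta_N(A)\geq2\delta_{2N}(A)-1$, because $(N,2N]$ contains only $N$ integers. Hence
\[
\limsup_{N\to\infty}\bigl(\delta_N(A)+\delta_{2N}(A)\bigr)\geq\max\bigl\{3\,\ud(A)-1,\ \ld(A)+\ud(A)\bigr\}.
\]
The right side exceeds $1$ if $\ud(A)>2/3$ or $\ld(A)>1/2$. This proves Theorem \ref{thm:BBt}.

Now let $A'=\{n\in\N\colon 2n\in A\}$. As $[1,2N]$ contains only $N$ odd numbers, we have $\delta_N(A')\geq2\delta_{2N}(A)-1$, and so
\[
\ud(A')\geq2\,\ud(A)-1,\qquad\ld(A')\geq2\,\ld(A)-1.
\]
If $\ud(A)>5/6$ or $\ld(A)>3/4$, then Theorem \ref{thm:BBt} applies to $A'$ and yields an infinite $B'$ and $t\in\{0,1\}$ with $B'+B'+t\subset A'$. The set $B=\{2b+t\colon b\in B'\}$ then satisfies $B+B\subset A$. This proves Theorem \ref{thm:BB}.
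\end{proof}

\begin{remark}
The same lines give $B+B+t\subset A$ when $\ld(A)+\ud(A)>1$, and $B+B\subset A$ when $\ld(A)+\ud(A)>3/2$. These are the refinements \cite[Theorems 2.8 and 2.5]{KR}.
\end{remark}

\section{Proof of the dynamical statement}\label{sec:proof}

\subsection{An inequality on the diagonal}

A \emph{rectangle} is a set $P\times Q$ with $P,Q\subset X$ Borel. For $W\subset X\times X$ we write $W_x=\{y\colon(x,y)\in W\}$.

\begin{proposition}\label{prop:diagonal}
Let $(X,\mu,T)$ be an ergodic system, and let $W\subset X\times X$ be a countable union of rectangles such that, for all $x,y\in X$,
\begin{equation}\label{eq:inv}
(Tx,y)\in W\iff(x,Ty)\in W.
\end{equation}
Then
\[
\mu\{x\colon(x,x)\in W\}+\mu\{x\colon(x,Tx)\in W\}\leq2\,(\mu\times\mu)(W).
\]
\end{proposition}

\begin{proof}
Write $W=\bigcup_{i\in\N}P_i\times Q_i$, and for $j\geq0$ put
\[
W^j=\{(x,y)\colon(x,T^jy)\in W\},\qquad D_j=\{x\colon(x,x)\in W^j\}=\bigcup_{i\in\N}(P_i\cap T^{-j}Q_i).
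\]
We must bound $\mu(D_0)+\mu(D_1)$. To do so, we thicken the diagonal to the set of pairs with nearly equal sections,
\[
\Delta_\eps=\{(x,y)\colon\mu(W_x\mathbin{\triangle}W_y)<\eps\},\qquad\eps>0.
\]
This set is symmetric, and it is Borel by Fubini's theorem. It is invariant under $T\times T$, because \eqref{eq:inv} says that $W_{Tx}=T^{-1}W_x$.

It also has positive measure. Indeed, each $W_x$ is a union of some of the $Q_i$, so it differs from a finite union of them by a set of measure less than $\eps/2$. There are only countably many finite unions. For one of them, say $Q$, the set $Y=\{x\colon\mu(W_x\mathbin{\triangle}Q)<\eps/2\}$ thus has positive measure, and $Y\times Y\subset\Delta_\eps$.

We may therefore define a $(T\times T)$-invariant probability measure by
\[
\nu_\eps(S)=\frac{(\mu\times\mu)(S\cap\Delta_\eps)}{(\mu\times\mu)(\Delta_\eps)}.
\]
Both marginals of $\nu_\eps$ equal $\mu$, since the function $x\mapsto\mu((\Delta_\eps)_x)$ is $T$-invariant and hence almost everywhere constant. The proposition follows at once from the two claims
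\begin{align}
\nu_\eps(W^0)+\nu_\eps(W^1)&=2\,(\mu\times\mu)(W)&&\text{for every }\eps>0,\label{eq:average}\\
\liminf_{\eps\to0}\nu_\eps(W^t)&\geq\mu(D_t)&&\text{for }t\in\{0,1\}.\label{eq:limit}
\end{align}

\smallskip
\noindent\emph{Proof of \eqref{eq:average}.}
By \eqref{eq:inv} we have $(T\times T)^{-1}W^j=W^{j+2}$, so $\nu_\eps(W^j)$ depends only on the parity of $j$. Apply the mean ergodic theorem to each set $W_x$ and integrate in $x$. By bounded convergence,
\[
\frac1J\sum_{j=0}^{J-1}\one_{W^j}(x,y)=\frac1J\sum_{j=0}^{J-1}\one_{W_x}(T^jy)\longrightarrow\mu(W_x)\qquad\text{in }L^1(\mu\times\mu).
\]
The convergence also holds in $L^1(\nu_\eps)$, as $\nu_\eps$ is at most a constant multiple of $\mu\times\mu$. Integrating against $\nu_\eps$, whose first marginal is $\mu$, we obtain
\[
\tfrac12\bigl(\nu_\eps(W^0)+\nu_\eps(W^1)\bigr)=\int\mu(W_x)\,d\mu(x)=(\mu\times\mu)(W).
\]

\smallskip
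\noindent\emph{Proof of \eqref{eq:limit}.}
Partition $D_t$ into Borel sets $C_i\subset P_i\cap T^{-t}Q_i$, $i\in\N$, so that $C_i\times C_i\subset W^t$. Fix one of them, $C=C_i$, and let
\[
S=(X\times C)\setminus W^t,\qquad f(x)=\mu(S_x)=\mu(C\setminus T^{-t}W_x).
\]
If $(x,y)\in S\cap\Delta_\eps$, then $y\in C$, so $C\subset T^{-t}W_y$ and therefore
\[
f(x)\leq\mu(T^{-t}W_y\setminus T^{-t}W_x)=\mu(W_y\setminus W_x)<\eps.
\]
On the other hand, the pairs $(x,y)\in S$ with $f(x)=0$ form a $(\mu\times\mu)$-null set by Fubini's theorem, and hence a $\nu_\eps$-null set. As the first marginal of $\nu_\eps$ is $\mu$, it follows that
\[
\nu_\eps(S)\leq\mu\{x\colon0<f(x)<\eps\}\longrightarrow0\qquad\text{as }\eps\to0.
\]
As the second marginal is also $\mu$, this means that $\nu_\eps\bigl(W^t\cap(X\times C_i)\bigr)\to\mu(C_i)$. The sets $X\times C_i$ are disjoint, so $\liminf_{\eps\to0}\nu_\eps(W^t)\geq\sum_{i\leq r}\mu(C_i)$ for every $r$. Letting $r\to\infty$ gives \eqref{eq:limit}.
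\end{proof}

\subsection{Proof of Theorem \ref{thm:dyn}}

Let $R$ be the set of pairs $(x,y)\in X\times X$ for which there are $n_1<n_2<\cdots$ in $\N$ with
\[
T^{n_k}a\to x\qquad\text{and}\qquad T^{n_k}y\in E\quad\text{for all }k,
\]
and let $W$ be its complement. Then $G_t=\{x\colon(x,T^tx)\in R\}$. We check three properties of $W$.

First, $W$ is a countable union of rectangles. Indeed, fix a countable base $\mathcal V$ for the topology of $X$. A pair $(x,y)$ lies in $W$ exactly when $x$ has a neighborhood $V\in\mathcal V$ such that only finitely many $n\in\N$ satisfy both $T^na\in V$ and $T^ny\in E$. In other words,
\[
W=\bigcup_{V\in\mathcal V}\ \bigcup_{m\in\N}V\times\bigl\{y\colon T^ny\notin E\text{ for all }n\geq m\text{ with }T^na\in V\bigr\}.
\]
In particular $R$ and the sets $G_t$ are Borel.

Second, $W$ satisfies \eqref{eq:inv}. If $(n_k)$ witnesses $(x,Ty)\in R$, then $(n_k+1)$ witnesses $(Tx,y)\in R$. Conversely, if $(n_k)$ witnesses $(Tx,y)\in R$, then $(n_k-1)_{k\geq2}$ witnesses $(x,Ty)\in R$.

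Third, $(\mu\times\mu)(W)\leq1-\mu(E)$. Given $x\in\omega(a)$, choose $n_1<n_2<\cdots$ with $T^{n_k}a\to x$. Every $y$ that belongs to infinitely many of the sets $T^{-n_k}E$ lies in $R_x$. By Fatou's lemma,
\[
\mu(R_x)\geq\mu\Bigl(\limsup_{k\to\infty}T^{-n_k}E\Bigr)\geq\limsup_{k\to\infty}\mu(T^{-n_k}E)=\mu(E).
\]
Since $\mu(\omega(a))=1$, integrating in $x$ gives $(\mu\times\mu)(R)\geq\mu(E)$.

Proposition \ref{prop:diagonal} now yields
\[
\bigl(1-\mu(G_0)\bigr)+\bigl(1-\mu(G_1)\bigr)\leq2\bigl(1-\mu(E)\bigr),
\]
which is the assertion of Theorem \ref{thm:dyn}. \qed

\medskip

This completes the proofs of Theorems \ref{thm:BB}, \ref{thm:BBt} and \ref{thm:scales}.

\section{Sharpness of the thresholds}

For completeness we recall the examples of \cite[Section 4.1]{KR}, with minor changes. For $i\in\{0,1\}$ let
\[
H_i=\N\cap\bigcup_{j\geq1,\ j\equiv i\ (\mathrm{mod}\ 2)}[2^j+j,\ 2^{j+1}-j).
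\]
Summing a geometric series gives $\ud(H_i)=2/3$, and $H_0\cup H_1$ has density $1$.

Suppose that $B+B+t\subset H_i$ with $B$ infinite and $t\geq0$. Fix $b'\in B$ and take $b\in B$ large. Then $b+b'+t\in[2^j+j,2^{j+1}-j)$ for some large $j\equiv i\pmod 2$. Hence
\[
2b+t=2(b+b'+t)-(2b'+t)\in[2^{j+1},2^{j+2}),
\]
and this interval is disjoint from $H_i$, a contradiction. So the constant $2/3$ cannot be lowered.

Next, the set $H=(H_0\cap2\N)\cup(H_1\setminus2\N)$ has density $1/2$. It contains no $B+B+t$ with $B$ infinite, because we may assume that all elements of $B$ have the same parity, and then $B+B+t$ lies in $H_0$ or in $H_1$. So the constant $1/2$ cannot be lowered.

Finally, let $A'$ be $H_0$ or $H$, and let $A$ consist of the odd numbers together with $\{2n\colon n\in A'\}$. In the first case $\ud(A)=5/6$, and in the second $A$ has density $3/4$. If $B+B\subset A$ with $B$ infinite, then $B'=\{b\in\N\colon2b+t\in B\}$ is infinite for some $t\in\{0,1\}$. This gives $B'+B'+t\subset A'$, which is impossible.

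\section{Digression on restricted sumsets}

Theorem \ref{thm:dyn} does not require $\mu(E)$ to be large, so it also gives a short proof of Erd\H{o}s's conjecture.

\begin{proof}[Proof of Theorem \ref{thm:KMRR}]
The hypothesis means that $\limsup_N|A\cap I_N|/|I_N|>0$ for some intervals $I_N\subset\N$ with $|I_N|\to\infty$. Take $X$, $T$, $a$ and $E$ as in the proof of Theorem \ref{thm:scales}. Lemma \ref{lem:measure} with $g=\one_E$ gives an ergodic $\mu$ with $\mu(\omega(a))=1$ and $\mu(E)>0$. By Theorem \ref{thm:dyn}, $\mu(G_s)>0$ for some $s\in\{0,1\}$, and so by the mean ergodic theorem $E$ meets $T^{-j}G_s$ for some $j\geq1$. Property \eqref{eq:inv} of the set $W$ in the proof of Theorem \ref{thm:dyn} shows that $T^{-j}G_s=G_{s+2j}$. Lemma \ref{lem:extract}, with $U=E$ and $t=s+2j$, now gives an infinite $B\subset A$ such that $b+b'+t\in A$ for all distinct $b,b'\in B$.
\end{proof}

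\begin{thebibliography}{99}

\bibitem{Bergelson}
V.~Bergelson.
Sets of recurrence of $\Z^m$-actions and properties of sets of differences in $\Z^m$.
\emph{J. London Math. Soc. (2)}, 31:295--304, 1985.

\bibitem{CKMR}
D.~Charamaras, I.~Kousek, A.~Mountakis, and T.~Radi\'c.
Infinite unrestricted sumsets in subsets of abelian groups with large density.
arXiv:2504.08649, 2025.

\bibitem{DGJLLM}
M.~Di~Nasso, I.~Goldbring, R.~Jin, S.~Leth, M.~Lupini, and K.~Mahlburg.
On a sumset conjecture of Erd\H{o}s.
\emph{Canad. J. Math.}, 67:795--809, 2015.

\bibitem{EW}
M.~Einsiedler and T.~Ward.
\emph{Ergodic theory with a view towards number theory}.
Graduate Texts in Mathematics 259. Springer, 2011.

\bibitem{Furstenberg}
H.~Furstenberg.
Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on arithmetic progressions.
\emph{J. Analyse Math.}, 31:204--256, 1977.

\bibitem{Kousek-sharp}
I.~Kousek.
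Sharp density conditions for infinite $B+B$ sumsets in abelian groups.
arXiv:2607.18132, 2026.

\bibitem{KR}
I.~Kousek and T.~Radi\'c.
Infinite unrestricted sumsets of the form $B+B$ in sets with large density.
arXiv:2404.12201, 2024. Statements are numbered as in the April 2024 version.

\bibitem{KMRR-sumsets}
B.~Kra, J.~Moreira, F.~K. Richter, and D.~Robertson.
Infinite sumsets in sets with positive density.
\emph{J. Amer. Math. Soc.}, 37:637--682, 2024.

\bibitem{KMRR-BBt}
B.~Kra, J.~Moreira, F.~K. Richter, and D.~Robertson.
A proof of Erd\H{o}s's $B+B+t$ conjecture.
\emph{Commun. Amer. Math. Soc.}, 4:480--494, 2024.

\bibitem{KMRR-problems}
B.~Kra, J.~Moreira, F.~K. Richter, and D.~Robertson.
Problems on infinite sumset configurations in the integers and beyond.
\emph{Bull. Amer. Math. Soc.}, 62:537--574, 2025. The conjecture is numbered as cited in \cite{KR}.

\bibitem{KMRR-finite}
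B.~Kra, J.~Moreira, F.~K. Richter, and D.~Robertson.
The density finite sums theorem.
\emph{Invent. Math.}, 243:1--31, 2026.

\bibitem{KMRR-short}
B.~Kra, J.~Moreira, F.~K. Richter, and D.~Robertson.
A short proof of Erd\H{o}s's $B+C$ conjecture.
arXiv:2603.27258, 2026.

\bibitem{LS}
L.~Lov\'asz and B.~Szegedy.
Regularity partitions and the topology of graphons.
In \emph{An irregular mind}, Bolyai Soc. Math. Stud. 21, pages 415--446. Springer, 2010.

\bibitem{MPP}
A.~Martin-Pizarro and D.~Palac\'in.
Infinite sumsets via model theory.
arXiv:2611.11543, 2026.

\bibitem{VZP}
A.~M. Vershik, P.~B. Zatitskiy, and F.~V. Petrov.
Virtual continuity of measurable functions and its applications.
arXiv:1410.0898, 2014.

\end{thebibliography}

\end{document}
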